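# Local Packet Routing in General Networks with Polylogarithmic Queues

Claude

*Autonomous unpublished manuscript*

**Abstract.** A router must store the packets that it cannot yet forward, and the space this takes depends on how well neighboring routers coordinate. Under adversarial traffic, logarithmic buffers are known to suffice for local control on trees with one destination. In general networks, the known local protocols with near-full throughput have queue bounds that are polynomial in the size of the network. Miller, Patt-Shamir and Rosenbaum asked for a local protocol for several destinations and for an extension to general topologies. We address both questions at every load below one. For any undirected network with $m$ links and $k$ destinations, we give a deterministic local protocol that keeps every per-destination queue at a node $v$ within $O(\deg(v)(k\log^9 m+\sigma)/\varepsilon)$. This holds against any adversary of rate $1-\varepsilon$ and burstiness $\sigma$. Control messages travel one hop per round and have polylogarithmic size per destination. The result extends to directed lines and to Eulerian digraphs, and a logarithmic dependence on the network size is unavoidable. The protocol is a back-pressure rule whose pressures are exponential weights of delayed measurements on a hierarchy of clusters.

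## 1 Introduction

Buffers let a network absorb short mismatches between traffic and link capacity. Adversarial queueing theory [6] studies how large they must be when the traffic is arbitrary, subject only to not overloading any link. If the routers may choose the routes, the standard solution is *back-pressure*: each link moves a packet from a longer queue to a shorter one. This rule is local and supports essentially the full capacity of every network [1, 2, 4, 5, 24]. However, it uses the packets themselves to signal the direction of travel. Sustaining a flow along a long path therefore takes long queues.

On restricted topologies one can do exponentially better. Dobrev, Lafond, Narayanan and Opatrny [8] and Patt-Shamir and Rosenbaum [17] showed that $\Theta(\log n)$ space is necessary and sufficient for local forwarding on $n$-node trees with a single destination. Miller, Patt-Shamir and Rosenbaum [16] then gave centralized algorithms for several destinations on lines and trees. They posed two problems:

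- find a decentralized algorithm for the multi-destination case;
- extend the theory from these restricted topologies to general ones.

We give one protocol for both problems. It works at any load below one, in every undirected network and in a class of directed networks that includes the line. For a fixed number of destinations, its buffer space per link is polylogarithmic in the size of the network.

### 1.1 The Model

The network is a connected undirected graph $G=(V,E)$ with $n$ nodes and $m\ge2$ edges. Parallel edges are allowed and loops are not. A set $D\subseteq V$ of $k$ *destinations* is given. The network starts empty, and each round $t=0,1,\dots$ has three steps.

1. **Injection.** An adversary places $b_t^d(v)$ new packets with destination $d\in D$ at each node $v\ne d$.
2. **Control.** Each node sends one control message over each incident edge.
3. **Forwarding.** Each edge carries at most one packet, in one of its two directions. A packet leaves the network when it reaches its destination. Packets are never dropped.

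The adversary is *$(\rho,\sigma)$-bounded* if its packets can be assigned paths to their destinations so that, for every edge and every interval $I$ of rounds, at most $\rho|I|+\sigma$ of the packets injected during $I$ use that edge. These paths are not revealed, and the protocol chooses its own routes, as in [1]. We take $\rho=1-\varepsilon$ with $0<\varepsilon\le1/2$, and $\sigma\ge1$.

A protocol is *local* if each node acts only on the fixed data $G,D,\varepsilon,\sigma$, the round number, and the packets and messages that it has received. In particular, news about an injection takes time to spread. We judge a protocol by two criteria.

1. **Queue size.** The number $Q_t^d(v)$ of packets for $d$ held at $v$ at the start of round $t$ should always be small.
2. **Overhead.** The control messages and the control state should be small.

The next example shows what goes wrong when queue lengths serve as pressures.

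**Example 1.1.** Take a path $v_1,\dots,v_n$ with destination $v_n$, and inject packets at $v_1$ at rate $1-\varepsilon$. Suppose that $v_i$ forwards to $v_{i+1}$ exactly when $Q_t(v_i)>Q_t(v_{i+1})$. The difference $Q_t(v_i)-Q_t(v_{i+1})$ can fall only in such a round, and then by at most two, so it is always at least $-1$. If the queues stay bounded, each edge is active in a $1-\varepsilon$ fraction of the rounds. The long-run average of each difference is then at least $1-2\varepsilon$. Hence the average queue at $v_1$ is at least $(1-2\varepsilon)(n-1)$. In contrast, a central controller needs only $O(\sigma)$ space on a path [15].

### 1.2 Our Results and Contributions

Our protocol, Algorithm 1 in Section 2, keeps the forwarding rule of back-pressure and changes the pressures.

**Theorem 1.** *For every network $G$, every set of $k$ destinations, and all $0<\varepsilon\le1/2$ and $\sigma\ge1$, Algorithm 1 is a deterministic local protocol with the following guarantees.*

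1. ***Small queues.** Against every $(1-\varepsilon,\sigma)$-bounded adversary, for all $t$, $d$ and $v$,*
$$Q_t^d(v)=O\!\left(\deg(v)\cdot\frac{k\log^9m+\sigma}{\varepsilon}\right).$$
2. ***Small overhead.** A control message consists of $O(k\log^2m)$ numbers of $O(\log(m\sigma/\varepsilon))$ bits each. Node $v$ stores $O(k\deg(v)\log^2m)$ such numbers, including its precomputed tables.*

The constants are absolute. The bound does not involve the diameter, the path lengths or the expansion of $G$. With one destination it gives the following.

**Corollary 1.** *In every bounded-degree network with one destination, a local protocol needs only $O((\log^9n+\sigma)/\varepsilon)$ buffer space per node at load $1-\varepsilon$.*

To our knowledge, no bound below polynomial in $n$ was known for local protocols on general networks at loads near one, even for $k=1$. Section 3.4 extends the theorem to certain directed networks, among them the line studied in [16].

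**Corollary 2.** *On a directed line with $n$ nodes and $k$ destinations, a local protocol needs only $O(k(k\log^9n+\sigma)/\varepsilon)$ buffer space per node at load $1-\varepsilon$.*

On the directed line, $\Omega(k)$ space is necessary at loads above $1/2$, even offline [16, 17]. Some dependence on $n$ is necessary as well, even though our model allows more than the memoryless rules of [8, 17]. We prove this in Appendix B by adapting the lower-bound argument of those papers.

**Theorem 2.** *Consider the undirected $n$-node path with one destination at an end. For every deterministic local protocol, even with unbounded messages and memory, some $(1/2,1)$-bounded adversary forces a queue of size $\Omega(\log n)$.*

Thus, for fixed $k$, $\varepsilon$ and $\sigma$, the worst-case buffer space per link for deterministic local routing is $\log^{\Theta(1)}m$.

The protocol uses a hierarchy of clusters in which a cluster of level $j$ has diameter about $2^j$. Each cluster keeps an *account* of the flow that it has failed to send across its boundary. It can read this account only with a delay of about $2^j$ rounds, so the account may be off by $2^j$ packets per boundary edge. We choose the hierarchy so that this amount corresponds to only polylogarithmically many packets per link.

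The pressure at a node is a sum of exponential weights, one for each cluster that contains it. The delays cause a small loss in the usual potential argument. To pay for this loss, every account is drained toward zero at a slow fixed rate, and the drained amount re-enters as virtual demand. A cut inequality shows that all drains together fit into the spare capacity $\varepsilon$. Only the analysis needs a routing of the drains; the protocol never computes one.

The rest of the paper proceeds as follows. Section 2 states the properties of the hierarchy and defines the protocol. Section 3 proves Theorem 1 and treats directed networks, and Section 4 lists the remaining questions. The hierarchy is constructed in Appendix A.

### 1.3 Related Work

Back-pressure is due to Tassiulas and Ephremides [24]. Awerbuch and Leighton [5] analyzed local balancing with exponential potentials for multicommodity flow. Aiello, Kushilevitz, Ostrovsky and Rosén [1] proved stability and polynomial queue bounds in the adversarial model that we use; see also [2, 4]. The growth of queues with path length is documented in [7, 15, 23]. Remedies for stochastic traffic include shadow queues [7] and cluster-based back-pressure [25]. Like [7], we compute pressures from counters and not from physical queues. Counters also reduce storage in end-to-end communication between one sender and one receiver [13].

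The closest results are the bounds for lines and trees in [8, 15–18, 21]. In their own settings they are sharper than ours: they allow load exactly one, and the local protocols among them only compare nearby queues. Our nodes use memory, control messages and tables that depend on the topology. We also use the freedom to choose routes. With prescribed routes, linear buffers can be necessary even in an acyclic network with one destination [17].

Our hierarchy is a congestion approximator of the kind introduced by Räcke [19]. Its construction draws on several known ideas:

- the volume-times-log-volume accounting behind expander decompositions [12];
- the boundary-linked clusters of Goranci, Räcke, Saranurak and Tan [10];
- routing from the cut edges of a partition, as in [14];
- comparing a cut with the clusters of a tree, as in [20].

Hierarchies that also control distances appear in [11]. We need a combination of properties that we have not found in these papers, so we give a complete construction.

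Sherman [22] combined a congestion approximator with a soft-max potential to compute near-maximum flows offline, using a small amount of spare capacity to route the residual demand. Our pressures resemble his gradients, and our potential is the usual one for multiplicative weights [3]. The new difficulty is that the demand changes in every round while each cluster sees it late, with delays ranging from a few rounds to the size of the network.

## 2 Algorithm

### 2.1 Preliminaries

For $X\subseteq V$, let $\operatorname{vol}(X)$ be the sum of the degrees in $X$, and let $\operatorname{cut}(X)$ be the number of edges with exactly one end in $X$. For a vector $z$ on the nodes, write $z(X)=\sum_{v\in X}z(v)$.

Fix an orientation of the edges. A *flow* is a vector $f\in\mathbb R^E$, and $\operatorname{div}f(v)$ is its net outflow at $v$. A family of flows $(f^d)_{d\in D}$ is *feasible* if $\sum_d|f^d(e)|\le1$ for every edge $e$.

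We use the integral max-flow min-cut theorem and its following consequence [9]. In a digraph with arc capacities, let $r$ be a vector on the nodes with sum zero. If $r(X)$ is at most the capacity leaving $X$ for every set $X$, then some nonnegative flow within the capacities has net outflow $r$. An undirected edge is treated as two opposite arcs.

**Hierarchies.** Fix a destination $d$, put $U=V\setminus\{d\}$, and let $J$ be an integer with $2^J\ge4m$. A *hierarchy* is a sequence $\mathcal C_0,\dots,\mathcal C_J$ of partitions of $U$, where $\mathcal C_0$ consists of the singletons and each $\mathcal C_j$ refines $\mathcal C_{j+1}$. The members of $\mathcal C_j$ are the *clusters of level $j$*. Equal sets on different levels count as different clusters. Since $G$ is connected, every cluster has $\operatorname{cut}(S)\ge1$.

The *parent* $S^+$ of a cluster $S$ is the cluster containing it on the next level. The clusters of level $J$ have a formal parent called the *root*.

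Each cluster will carry a probability distribution $\mu_S$ on $V$. We set $\mu_{\{v\}}=\mathbf 1_v$ on level $0$ and $\mu_{\rm root}=\mathbf 1_d$. Let $\nu_S$ be the restriction of $\mu_S-\mu_{S^+}$ to $U$. Summing over all clusters and telescoping over the levels gives
$$\sum_S z(S)\,\nu_S=z\qquad\text{for all }z\in\mathbb R^U.\tag{1}$$

The next proposition is proved in Appendix A.

**Proposition 1.** *There are a hierarchy and distributions $\mu_S$ with the following properties.*

*(a) Each cluster of level $j$ induces a connected subgraph of diameter at most $8J^22^j$.*

*(b) For $j\ge1$ and $S\in\mathcal C_j$, the distribution $\mu_S$ is a convex combination $\sum_q\theta_q\lambda_q$. Here each $q$ is a walk that starts in $S$, has between $1$ and $2^{j-1}$ steps, and meets $d$ at most at its end, and $\lambda_q$ is a distribution on the nodes of $q$. All $\theta_q$ and $\lambda_q(v)$ are multiples of $2^{-J}$. The walks of one level traverse each edge at most $10J$ times in total.*

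*(c) For every level $j$ and every $v\in U$,*
$$\sum_{S\in\mathcal C_j}\operatorname{cut}(S)\,|\nu_S(v)|\le60J\,2^{-j}\deg(v).$$

*(d) With $\alpha=168J^4$, every $X\subseteq U$ satisfies*
$$\sum_S\operatorname{cut}(S)\,|\nu_S(X)|\le\alpha\operatorname{cut}(X).$$

Part (c) will bound the queues, and part (d) will make the drains routable. Parts (a) and (b) are used only to implement the protocol.

**Smoothing the input.** Let $W$ be the least power of two with $W\ge2\sigma/\varepsilon$, and divide time into *frames* of $W$ rounds. Let $\bar b_t^d(v)$ be the average of $b_s^d(v)$ over the frame before the one containing $t$. In the first frame it is zero.

Averaging the adversary's paths over that earlier frame gives flows $g_t^d$ with
$$\operatorname{div}g_t^d=\bar b_t^d\ \text{ on }V\setminus\{d\},\qquad\sum_d|g_t^d(e)|\le1-\varepsilon+\frac{\sigma}{W}\le1-\frac\varepsilon2.\tag{2}$$
At most $W\deg(v)$ packets are injected at $v$ in one frame. Therefore
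$$0\le\sum_{s<t}\big(b_s^d(v)-\bar b_s^d(v)\big)\le2W\deg(v).\tag{3}$$

### 2.2 The Multiscale Back-Pressure Algorithm

Take $J=\lceil\log_2(4m)\rceil$, and fix one hierarchy from Proposition 1 for each destination. Clusters from different hierarchies count as different. Let $\delta$ be the largest power of two with $\delta\le\varepsilon/(2k\alpha)$, and put
$$\tau_j=50J^22^j,\qquad R_j=96\,\tau_j/\delta.$$
For each level $j$, divide time into *$j$-blocks* of $\tau_j$ rounds. Every cluster $S$ has an account $a_S(t)$, with $a_S(0)=0$. If $S$ has level $j$, its normalized account is
$$y_S(t)=\frac{a_S(t)}{R_j\operatorname{cut}(S)}.$$

> **Algorithm 1: Multiscale Back-Pressure.** In round $t$:
>
> 1. **Read.** For a cluster $S$ of level $j$, let $\hat y_S=y_S(t')$, where $t'$ is the first round of the previous $j$-block. In the first block, take $t'=0$.
> 2. **Set drains and prices.** The *drain* of $S$ is $r_S=\delta\operatorname{cut}(S)\operatorname{sgn}(\hat y_S)$. The *price* $\pi_S$ is $\sinh(\hat y_S)/\operatorname{cut}(S)$, rounded to the nearest multiple of $\delta2^{-J-4}$.
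> 3. **Set pressures.** Let $p^d(v)$ be the sum of $\pi_S$ over the clusters $S\ni v$ in the hierarchy of $d$. In particular, $p^d(d)=0$.
> 4. **Schedule.** Each edge picks a destination $d$ and a direction $u\to v$ that maximize $p^d(u)-p^d(v)$, breaking ties by a fixed rule. Let $(f_t^d)_d$ be the resulting family of flows, with one unit on each edge.
> 5. **Forward.** Each node sends a packet for $d$ on each edge scheduled out of it for $d$, as long as it has such packets.
> 6. **Update.** For each $d$, with $S$ ranging over the hierarchy of $d$, set
> $$z_t^d=\bar b_t^d+\sum_Sr_S\nu_S-\operatorname{div}f_t^d\quad\text{on }V\setminus\{d\},$$
> $$a_S(t+1)=a_S(t)+z_t^d(S)-r_S.$$

A positive account raises the pressure throughout its cluster and so pushes flow out of it. The update counts scheduled transmissions whether or not a packet was available. We show in Section 3.3 that the delay in Step 1 leaves enough time to carry out all steps locally.

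## 3 Analysis

We prove a stronger, two-sided statement about the *virtual backlog*
$$x_t^d=\sum_{s<t}\big(\bar b_s^d-\operatorname{div}f_s^d\big),$$
a vector on $V\setminus\{d\}$.

**Theorem 3.** *Against every $(1-\varepsilon,\sigma)$-bounded adversary, Algorithm 1 guarantees $|x_t^d(v)|=O(J^5/\delta)\deg(v)$ for all $t$, $d$ and $v\ne d$.*

Part 1 of Theorem 1 follows from this. Fix $d$ and $v\ne d$, drop them from the notation, and let $B_t=\sum_{s<t}(b_s-\operatorname{div}f_s)$. Let $\mathrm{in}_t$ and $\mathrm{out}_t$ count the transmissions scheduled into and out of $v$. At most $\mathrm{in}_t\le\deg(v)$ packets actually arrive from neighbors, so
$$Q_{t+1}\le\max\{Q_t+b_t-\mathrm{out}_t,\,0\}+\mathrm{in}_t\le\max\{Q_t+B_{t+1}-B_t,\ \deg(v)\}.$$
By induction, $Q_t\le\deg(v)+B_t-\min_{s\le t}B_s$. By (3), $|B_t|\le|x_t|+2W\deg(v)$. Since $1/\delta=O(kJ^4/\varepsilon)$ and $W=O(\sigma/\varepsilon)$, we obtain
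$$Q_t=O\big(\deg(v)(kJ^9+\sigma)/\varepsilon\big).$$
At most $(1+\sigma)\deg(v)$ packets are injected at $v$ in one round, so the same bound holds during a round.

### 3.1 The Comparison Flow

Our first lemma compares the schedule with a flow that serves both the injections and the drains. For a cluster $S$ in the hierarchy of $d$, we abbreviate $z_t^d(S)$ to $z_t(S)$.

**Lemma 1.** *In every round, $|z_t(S)|\le2\operatorname{cut}(S)$ for each cluster $S$. Moreover, summing over the clusters of all $k$ hierarchies,*
$$\sum_S\pi_S\,z_t(S)\le0.$$

**Proof.** Fix $d$ and let $r=\sum_Sr_S\nu_S$, with the sum over its hierarchy. By Proposition 1(d), $|r(X)|\le\alpha\delta\operatorname{cut}(X)$ for all $X\subseteq U$. Extend $r$ to $V$ by $r(d)=-r(U)$. Taking complements shows that the same inequality holds for all $X\subseteq V$. Hence some flow $h^d$ has $\operatorname{div}h^d=r$ and $|h^d(e)|\le\alpha\delta\le\varepsilon/(2k)$ on every edge.

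By (2), the family $(g_t^d+h^d)_d$ is feasible, and
$$z_t^d=\operatorname{div}(g_t^d+h^d-f_t^d)\quad\text{on }V\setminus\{d\}.$$
The flow on the right has absolute value at most $2$ on each edge. This gives the first claim.

For the second claim, use $p^d(d)=0$ to write
$$\sum_S\pi_Sz_t(S)=\sum_d\sum_{v\ne d}p^d(v)z_t^d(v)=\sum_{e=(u,v)}\sum_d\big(p^d(u)-p^d(v)\big)\big(g_t^d+h^d-f_t^d\big)(e).$$
On each edge, Step 4 maximizes $\sum_d(p^d(u)-p^d(v))f^d(e)$ subject to $\sum_d|f^d(e)|\le1$. So each edge contributes at most zero. ∎

### 3.2 Queue Size

We now show that the drains pay for the delays.

**Lemma 2.** *For every cluster $S$ and every round $t$, we have $|y_S(t)|\le4J$.*

**Proof.** Let $j(S)$ denote the level of $S$, and consider the potential
$$\Psi_t=\sum_SR_{j(S)}\cosh y_S(t),$$
summed over all $k$ hierarchies. The number $N$ of terms satisfies $N\le kn(J+1)\le2^{3J}$.

Fix a round $t$ and a cluster $S$ of level $j$. Put $\eta=\delta/16$ and $C=\cosh\hat y_S$. By Lemma 1, $y_S$ changes by at most $3/R_j$ per round. The round $t'$ of Step 1 satisfies $t+1-t'\le2\tau_j$. Thus every $\xi$ between $y_S(t)$ and $y_S(t+1)$ has $|\xi-\hat y_S|\le6\tau_j/R_j=\eta$. It follows that
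$$|\sinh\xi-\sinh\hat y_S|\le\eta e^\eta C\le2\eta C,\qquad\cosh y_S(t)\le2C.$$
Rounding the price changes $\operatorname{cut}(S)\pi_S$ by at most $\eta$, so $|\sinh\xi-\operatorname{cut}(S)\pi_S|\le3\eta C$.

By the mean value theorem, for some such $\xi$ the term of $S$ in the potential changes by
$$\sinh\xi\cdot\frac{z_t(S)}{\operatorname{cut}(S)}-\delta\operatorname{sgn}(\hat y_S)\sinh\xi.$$
The first summand is at most $\pi_Sz_t(S)+6\eta C$, by Lemma 1. Since $|\sinh\hat y_S|\ge C-1$, the second is at most $-\delta(C-1)+2\eta C$. As $8\eta=\delta/2$, the total change is at most
$$\pi_Sz_t(S)+\delta-\frac\delta2C\ \le\ \pi_Sz_t(S)+\delta-\frac\delta4\cosh y_S(t).$$

Sum this over all clusters. Lemma 1 and $R_j\le R_J$ give
$$\Psi_{t+1}\le\Big(1-\frac{\delta}{4R_J}\Big)\Psi_t+\delta N.$$
Since $\Psi_0\le NR_J$, induction yields $\Psi_t\le4NR_J$ for all $t$. Hence
$$\cosh y_S(t)\le4NR_J/R_j\le2^{4J+2}.$$
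Therefore $|y_S(t)|\le(4J+3)\ln2\le4J$, where we used $J\ge2$. ∎

**Proof of Theorem 3.** Fix $d$. By Step 6 and (1), the vector $\sum_Sa_S(t)\nu_S$ changes in round $t$ by
$$\sum_Sz_t^d(S)\nu_S-\sum_Sr_S\nu_S=z_t^d-\sum_Sr_S\nu_S=\bar b_t^d-\operatorname{div}f_t^d.$$
It starts at zero, so it equals $x_t^d$. Lemma 2 and Proposition 1(c) now give
$$|x_t^d(v)|\le\sum_{j=0}^J4JR_j\sum_{S\in\mathcal C_j}\operatorname{cut}(S)|\nu_S(v)|\le240J^2\deg(v)\sum_{j=0}^J2^{-j}R_j.$$
Each term $2^{-j}R_j$ equals $4800J^2/\delta$, and the theorem follows. ∎

### 3.3 Locality and Overhead

Here we implement Algorithm 1 and prove part 2 of Theorem 1. In each cluster $S$ of level $j$, fix a leader and a breadth-first tree inside $S$. By Proposition 1(a), its depth is at most $\Delta_j=8J^22^j$.

During each $j$-block, every node $v$ adds up its values $z_s^d(v)$. At the start of the next block, the following computation begins.

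1. The sums are added up the tree of $S$, which takes $\Delta_j$ rounds. The leader knows its own past drains, so it now knows $a_S$ as of the start of the current block. It computes $r_S$ and $\pi_S$ for the following block.
2. The leader broadcasts $r_S$ and $\pi_S$ in $S$. If $j\ge1$, the value $\theta_qr_S$ is then passed along each walk $q$ of $\mu_S$. This takes at most $\Delta_j+2^j$ rounds, and each node $v\ne d$ learns $\sum_{S\in\mathcal C_j}r_S\mu_S(v)$.
3. In parallel with item 2, if $j<J$, the drains of the children of each $S'\in\mathcal C_{j+1}$ are added up the tree of $S'$. The total is broadcast in $S'$ and passed along the walks of $\mu_{S'}$ in the same way. This takes at most $2\Delta_{j+1}+2^j$ rounds, and each node $v\ne d$ learns $\sum_{S\in\mathcal C_j}r_S\mu_{S^+}(v)$.

The computation ends within $5\Delta_j+2^j<\tau_j$ rounds, before its results are needed. In every round, neighbors also exchange their $k$ pressures. Both ends of an edge can then perform Step 4, and each node can compute its own entry of $z_t^d$.

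For one destination and one level, an edge lies in at most one tree and is traversed at most $10J$ times by walks. Reserve a constant number of message fields for each such use. This gives $O(kJ^2)$ fields per edge, and $O(kJ^2\deg(v))$ stored numbers at $v$.

Every drain, price, account and partial sum is an integer multiple of $\delta2^{-2J-4}/W$. By Lemmas 1 and 2, its magnitude is polynomial in $m$, $\sigma$ and $1/\varepsilon$. The round number is needed only modulo $W$ and $\tau_J$. Thus $O(\log(m\sigma/\varepsilon))$ bits per number suffice. This completes the proof of Theorem 1. ∎

### 3.4 Extension to Directed Networks

Now let $G$ be a digraph with $m$ arcs. Each arc carries at most one packet per round in its own direction, and control messages may cross it both ways. Degrees count both incoming and outgoing arcs.

For $d\in D$, let $G_d$ be the subgraph induced by the nodes that can reach $d$, with the arcs leaving $d$ deleted. Call the network *$\beta$-drainable* if, for each $d$, the arcs of $G_d$ can be given weights in $\{1,\dots,\beta\}$ so that every node other than $d$ has at least as much outgoing as incoming weight.

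Directed lines are $1$-drainable. So are all strongly connected Eulerian digraphs, including directed rings, directed tori, and all connected networks of full-duplex links.

**Theorem 4.** *In every $\beta$-drainable network, a deterministic local protocol guarantees*
$$Q_t^d(v)=O\!\left(\deg(v)\cdot\frac{\beta^2k\log^9(\beta m)+\sigma}{\varepsilon}\right)$$
*against every $(1-\varepsilon,\sigma)$-bounded adversary. The overhead is as in Theorem 1, with $m$ and $\deg(v)$ multiplied by $\beta$.*

**Proof.** Form $H_d$ from $G_d$ by adding *dummy arcs* of weight one from $d$ to each node $v\ne d$, as many as its surplus of outgoing weight. Then $H_d$ has at most $(1+\beta)m$ arcs, and $v$ has degree at most $(1+\beta)\deg(v)$ in it. The weights form a circulation on $H_d$. So if $\operatorname{out}(X)$ arcs leave a set $X$, at most $\beta\operatorname{out}(X)$ arcs enter it. In the undirected graph underlying $H_d$, this means that
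$$\operatorname{cut}(X)\le(1+\beta)\operatorname{out}(X).\tag{4}$$

Apply Proposition 1 to that undirected graph, with $J=\lceil\log_2(4(1+\beta)m)\rceil$. Let $\delta$ be the largest power of two not exceeding $\varepsilon/(2k\alpha(1+\beta))$. Change Step 4 as follows.

- A real arc $(u,v)$ is scheduled for the destination with the largest positive value of $p^d(u)-p^d(v)$, among those whose $G_d$ contains the arc. If no value is positive, the arc is idle.
- A dummy arc $(d,v)$ is scheduled exactly when $p^d(v)<0$. It never carries a packet.

Call a family of nonnegative flows on the graphs $H_d$ feasible if the total on each real or dummy arc is at most one. The new schedule maximizes the linear function from Lemma 1 over these families.

We may assume that the adversary's paths are simple, so they lie in $G_d$ and (2) holds. By (4), the drains can be routed by a nonnegative flow $h^d$ in $H_d$ with at most $(1+\beta)\alpha\delta\le\varepsilon/(2k)$ on each arc. Hence Lemma 1 holds. Lemma 2, Theorem 3 and the passage to real queues follow as before, with degrees taken in $H_d$. They give the stated bound.

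Finally, no message has to cross a dummy arc. The pressure $p^d(d)$ is always zero, the cluster trees avoid $d$, and a walk need not deliver its value to $d$. ∎

Corollary 2 follows by taking $\beta=1$ and summing over the destinations.

## 4 Conclusion

Local control can operate any undirected network arbitrarily close to its capacity, with buffers whose dependence on the network size is polylogarithmic. The packets need not encode a gradient toward the destination. A few delayed counters per scale provide enough information.

Several questions remain. Our bound has a factor $k$ per destination, because the spare capacity is divided equally among the hierarchies. It therefore improves on linear bounds only when $k$ is well below $n$. We do not know whether this factor can be removed. We also do not treat load exactly one, or arbitrary directed networks, where the drains may be unroutable.

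The hierarchy is defined by a finite minimization that is carried out once for each network, and we make no claim about its running time. We bound queue sizes and not the delays of individual packets. Finally, the constants are large, and the gap between the exponents $1$ and $9$ is open.

## Appendix A: Constructing the Hierarchy

Throughout this appendix, $J\ge2$ and $2^J\ge4m$. We write $e(X,Y)$ for the number of edges between disjoint sets $X$ and $Y$.

Given a hierarchy, a *level-$j$ port* is a pair consisting of a node $v\in U$ and an edge that leaves the level-$j$ cluster of $v$ at $v$. Let $P_j(X)$ count the level-$j$ ports at nodes of $X$. Then $P_0(X)=\operatorname{vol}(X)$ and $P_j(X)\le P_{j-1}(X)$. Also, $P_j(S)=\operatorname{cut}(S)$ for $S\in\mathcal C_j$.

### A.1 The Partitions

Put $\ell(S)=\log_2\operatorname{vol}(S)$, which lies in $[0,J]$. For each level $1\le j\le J$ and each $S\in\mathcal C_j$, make two kinds of charges:

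- $1+\ell(S)/J$ to each level-$j$ port in $S$;
- $2^{-j}\deg(v)\ell(S)$ to each node $v\in S$.

Each port charge lies in $[1,2]$. We fix a hierarchy that minimizes the sum of all charges.

**Claim A.1.** *(i) For $0\le j\le J$ and $X\subseteq U$,*
$$P_j(X)\le4J\operatorname{cut}(X)+2J\,2^{-j}\operatorname{vol}(X).\tag{5}$$

*(ii) For $1\le j\le J$, $S\in\mathcal C_j$ and $X\subseteq S$ with $\operatorname{vol}(X)\le\operatorname{vol}(S)/2$,*
$$\frac{P_j(X)}{J}+2^{-j}\operatorname{vol}(X)\le4J\,e(X,S\setminus X),\tag{6}$$
$$P_{j-1}(X)\le17J^3\,e(X,S\setminus X).\tag{7}$$

**Proof.** We may assume that $X$ is nonempty. Inequality (5) is trivial for $j=0$. For $j\ge1$, modify the hierarchy as follows. On every level $i\ge j$, remove $X$ from all clusters and add $X$ as a cluster. On every level $i<j$, split each cluster into its parts inside and outside $X$. After discarding empty sets, we again have a hierarchy.

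All new ports lie on edges that leave $X$. After the change, the ports on these edges are charged at most $4J\operatorname{cut}(X)$ in total over all levels. Every old port in $X$ on a level $i\ge j$ has either disappeared or is included in this total. So the old charges of these ports, which sum to at least $P_j(X)$, are saved.

The node charges in $X$ on the levels $i\ge j$ rise by at most
$$\sum_{i\ge j}2^{-i}J\operatorname{vol}(X)\le2J2^{-j}\operatorname{vol}(X).$$
Every other charge belongs to a cluster that has not grown, and so it does not rise. Minimality gives (5).

For (6), split every cluster that lies in $S$ on a level $i\le j$ into its parts inside and outside $X$. This creates at most $2e(X,S\setminus X)$ ports per level, at a total cost of at most $4J\,e(X,S\setminus X)$. No existing charge rises. On level $j$, the value of $\ell$ for the nodes of $X$ drops by at least one. This saves at least the left side of (6), so minimality gives (6).

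For (7), write $e=e(X,S\setminus X)$ and note that $\operatorname{cut}(X)=e+P_j(X)$. Apply (5) on level $j-1$, and then (6):
$$P_{j-1}(X)\le4Je+4JP_j(X)+4J2^{-j}\operatorname{vol}(X)\le4Je+16J^3e\le17J^3e.\qquad∎$$

### A.2 The Walks

**Claim A.2.** *For each $0\le j<J$, every level-$j$ port can be assigned a walk starting at its node, with the following properties. Each walk stops on its first visit to $d$ or after $2^j$ steps, whichever comes first. Together the walks traverse each edge at most $10J$ times.*

**Proof.** Take a closed tour that starts at $d$ and traverses each edge once in each direction. Number its positions $0,\dots,2m-1$, and mark the positions divisible by $2^j$. Let $M(X)$ count the marked positions at nodes of $X$.

The tour visits a set $X\subseteq U$ at $\operatorname{vol}(X)$ positions, which form $\operatorname{cut}(X)$ maximal runs. A run of length $s$ contains at least $2^{-j}s-1$ marks. Thus $2^{-j}\operatorname{vol}(X)\le M(X)+\operatorname{cut}(X)$, and (5) gives
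$$P_j(X)\le6J\operatorname{cut}(X)+2J\,M(X).$$

This is the cut condition for the following flow problem. Each port supplies one unit, each edge has capacity $6J$, each mark absorbs at most $2J$ units, and $d$ absorbs any amount. By integral max-flow min-cut, each port has a path to $d$ or to a mark, within these capacities.

Extend each path that ends at a mark along the tour, for $2^j$ steps or until the tour ends at $d$. Each step of the tour is used by at most $2J$ extensions, which adds at most $4J$ traversals per edge. Finally, truncate each walk as required. ∎

For a level-$j$ port $q$, let $\lambda_q$ put mass $2^{-j}$ on the starting node of each step of its walk, and put any remaining mass on $d$. Then, for every $v\in U$,
$$\sum_{q\text{ of level }j}\lambda_q(v)\le10J\,2^{-j}\deg(v).\tag{8}$$

For $j\ge1$ and $S\in\mathcal C_j$, let $N_S=P_{j-1}(S)$. We have
$$\operatorname{cut}(S)\le N_S=\sum_{S'\text{ child of }S}\operatorname{cut}(S').\tag{9}$$
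Let $2^i$ be the least power of two that is at least $N_S$. Give weight $\theta_q=2^{1-i}$ to $2^i-N_S$ of the level-$(j-1)$ ports in $S$, and weight $\theta_q=2^{-i}$ to the others. These weights sum to one, are multiples of $2^{-J}$, and are at most $2/N_S$. Define $\mu_S=\sum_q\theta_q\lambda_q$.

### A.3 Proof of Proposition 1

**Part (a).** The case $j=0$ is trivial. For $j\ge1$, grow a ball inside $S$ from any node. By (6), while the ball has at most half the volume of $S$, each step multiplies its volume by at least $1+1/(4J2^j)$. The volume therefore doubles every $4J2^j$ steps. Since $\operatorname{vol}(S)<2^J$, the ball of radius $4J^22^j$ has more than half the volume of $S$. Any two such balls intersect.

**Part (b).** This follows from Claim A.2 and the definition of $\mu_S$.

**Part (c).** For $j\ge1$, inequality (8) and $\theta_q\le2/N_S$ give
$$\sum_{S\in\mathcal C_j}N_S\,\mu_S(v)\le40J2^{-j}\deg(v).$$
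By (9), the same bound holds for $\sum_{S\in\mathcal C_j}\operatorname{cut}(S)\mu_S(v)$. It also holds trivially for $j=0$. Applying the displayed bound on level $j+1$ and using (9) gives
$$\sum_{S\in\mathcal C_j}\operatorname{cut}(S)\mu_{S^+}(v)\le20J2^{-j}\deg(v).$$
For $j=J$ the left side is zero. Adding the two bounds proves (c).

**Part (d).** Fix a nonempty $X\subseteq U$. Label each cluster by $s(S)=1$ if $\operatorname{vol}(S\cap X)>\operatorname{vol}(S)/2$, and by $s(S)=0$ otherwise. Let
$$Y_S=\{v\in S:\mathbf 1_X(v)\ne s(S)\}$$
be its minority part, so that $\operatorname{vol}(Y_S)\le\operatorname{vol}(S)/2$. For the root, put $s=0$ and $Y=X$. Define
$$K_0=0,\qquad K_j=\sum_{S\in\mathcal C_j}P_{j-1}(Y_S)\quad(1\le j\le J),\qquad K_{J+1}=P_J(X).$$

We claim that every $K_j$ is at most $17J^3\operatorname{cut}(X)$. For $1\le j\le J$ this follows from (7). Indeed, the edges between $Y_S$ and $S\setminus Y_S$ cross the cut $X$, and these edge sets are disjoint for different $S\in\mathcal C_j$. For $j=J+1$, inequality (5) gives
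$$P_J(X)\le4J\operatorname{cut}(X)+J\le5J\operatorname{cut}(X).$$

Next let $1\le j\le J$ and $S\in\mathcal C_j$, and consider a level-$(j-1)$ port $q$ in $S$. If its node is outside $Y_S$ and its walk does not cross the cut $X$, then $\lambda_q(X)=s(S)$. Since $\theta_q\le2/N_S$, Claim A.2 yields
$$\sum_{S\in\mathcal C_j}N_S\,|\mu_S(X)-s(S)|\le2\big(K_j+10J\operatorname{cut}(X)\big)\le39J^3\operatorname{cut}(X).\tag{10}$$
On level $0$ and at the root, we have $\mu_S(X)=s(S)$ exactly.

Finally, suppose that $S\in\mathcal C_j$ and $s(S)\ne s(S^+)$. Then each node of $S$ lies in $Y_S$ or in $Y_{S^+}$, and hence so does each of its $\operatorname{cut}(S)$ level-$j$ ports. Note that $Y_S$ is empty for $j=0$, and that $P_j\le P_{j-1}$ for $j\ge1$. Therefore
$$\sum_{S\in\mathcal C_j}\operatorname{cut}(S)\,|s(S)-s(S^+)|\le K_j+K_{j+1}\le34J^3\operatorname{cut}(X).\tag{11}$$

Now use the triangle inequality
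$$|\nu_S(X)|\le|\mu_S(X)-s(S)|+|s(S)-s(S^+)|+|s(S^+)-\mu_{S^+}(X)|.$$
Multiply by $\operatorname{cut}(S)$ and sum over $S\in\mathcal C_j$. By (9), (10) and (11), the result is at most $(39+34+39)J^3\operatorname{cut}(X)$. There are $J+1\le3J/2$ levels, so the total is at most $168J^4\operatorname{cut}(X)$. ∎

## Appendix B: Lower Bound

**Proof of Theorem 2.** In one round, information moves at most two hops: one by a control message and one by a packet.

Assume that $n$ is large. Let $s$ be the largest integer with $2\cdot8^s\le n-1$, and put $L_i=2\cdot8^{s-i}$. We construct phases $i=0,\dots,s-2$. At the start of phase $i$, some interval $I_i$ of $L_i$ nodes, not containing the destination, will hold at least $iL_i/32$ packets. For $i=0$, any such interval works.

Phase $i$ lasts $T=L_{i+1}/8$ rounds, which is an even number. First simulate the phase with no injections. At most $2T$ packets leave $I_i$. Split $I_i$ into eight intervals of $L_{i+1}$ nodes each. At the end of the simulation, one of them holds at least $iL_{i+1}/32-T/4$ packets. Call it $I_{i+1}$.

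In the actual phase, inject one packet at a middle node of $I_{i+1}$ in every even round. This node is at distance at least $4T-1>2T$ from both ends of $I_{i+1}$. Hence the traffic on the edges leaving $I_{i+1}$ is the same as in the simulation, and the interval ends with $T/2$ more packets. It therefore holds at least
$$\frac{iL_{i+1}}{32}+\frac T4=\frac{(i+1)L_{i+1}}{32}$$
packets, as required.

The adversary injects at most one packet in each even round and none in odd rounds, so it is $(1/2,1)$-bounded. After the last phase, some node holds at least $(s-1)/32=\Omega(\log n)$ packets. ∎
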